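\documentclass[11pt,a4paper]{article}
\usepackage[total={6.5in,9.5in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{idea}{Main idea}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Cl}{\operatorname{Cl}}

\title{The generalised Fermat equation of signature $(p,p,r)$\\ for pairs of small irregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r\geq 5$ be a prime. We prove that a non-trivial primitive solution of $x^p+y^p=z^r$, with $p$ a large prime, forces a high power of $r$ to divide the class number of $\Q(\zeta_{pr})$. In particular, for every $k$, Beal's conjecture holds in signature $(p,p,r)$ for all primes $p$ beyond an explicit bound such that $r^k$ does not divide this class number. No congruence condition is imposed on the solution, so the result includes the solutions close to the trivial ones, which obstruct Darmon's program. From one solution we construct many points on a single hyperelliptic curve of genus $(r-1)/2$. We then show that their $r$-adic logarithms are incompatible with the fact that the units of a cyclotomic field are essentially real.

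\medskip
\noindent\textit{Keywords:} Generalised Fermat equation, Darmon's program, cyclotomic class groups, Chabauty's method.

\noindent\textit{2020 Math.\ Subj.\ Classification:} 11D41, 11G30, 11R18, 11R29.
\end{abstract}

\section{Introduction}

\subsubsection*{The generalised Fermat equation}

Let $p>r\geq5$ be prime numbers, and consider the equation of signature $(p,p,r)$
\begin{equation}\label{eq:GFE}\tag{$\mathcal{E}_{p,p,r}$}
x^p+y^p=z^r .
\end{equation}
An integer solution is \emph{non-trivial} if $xyz\neq0$, and \emph{primitive} if $\gcd(x,y,z)=1$. For each pair $(p,r)$ there are finitely many such solutions \cite{DG}, and Beal's conjecture predicts that there are none. The analogous statements for $r=2$ and $r=3$ were proved by Darmon--Merel \cite{DM} and Poonen \cite{Poonen}. For $r\geq5$, a few individual signatures have been settled by explicit methods, such as $(7,7,5)$ by Dahmen and Siksek \cite{DS}.

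Let $h=h(p,r)$ be the largest power of $r$ dividing the class number of $\Q(\zeta_{pr})$, and let $\ord_p(a)$ be the multiplicative order of $a$ modulo $p$. Our main result is the following.

\begin{theorem}[= Theorem~\ref{thm:main}]\label{thm:intro}
If \eqref{eq:GFE} has a non-trivial primitive solution, then
\[
\min\bigl(\ord_p(2),\ord_p(r)\bigr)\;\leq\; r^{2r+1}h^3 .
\]
\end{theorem}

The left-hand side tends to infinity with $p$, and it is at least $p^{1/2-o(1)}$ for almost all $p$. This gives:

\begin{corollary}[= Corollary~\ref{cor:main}]\label{cor:intro}
Fix a prime $r\geq5$.
\begin{enumerate}
\item Let $k\geq1$. If $r^k$ does not divide the class number of $\Q(\zeta_{pr})$ and $p>r^{r^{2r+3k}}$, then \eqref{eq:GFE} has no non-trivial primitive solution.
\item If $h(p,r)\leq p^{1/7}$ for a set of primes $p$ of density one, then \eqref{eq:GFE} has no non-trivial primitive solution for a set of primes $p$ of density one.
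\end{enumerate}
\end{corollary}

The case $k=1$ is an analogue of Kummer's theorem on regular primes. The point of the theorem is that $k$ is arbitrary. In this it resembles Eichler's theorem \cite{Eichler} on the first case of Fermat's last theorem, but it covers all solutions. Heuristics of Cohen--Lenstra type suggest that $h(p,r)$ has a limiting distribution as $p$ varies, which is much stronger than the hypothesis in (2).

\subsubsection*{Darmon's program and the trivial solutions}

Darmon \cite{Darmon} proposed to study \eqref{eq:GFE} through the $p$-torsion of two Frey hyperelliptic Jacobians with real multiplication. Their conductors, modularity and level lowering are now well understood \cite{Azon,BCDF2,MPV}. The difficulty lies in the trivial solutions. The solution $(1,0,1)$ corresponds to a reducible representation, and $(1,-1,0)$ to a newform with complex multiplication. Traces of Frobenius cannot eliminate either of them, and the program appeals to a large image conjecture \cite[Conjecture~4.1]{Darmon}.

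The results on \eqref{eq:GFE} obtained in this way therefore carry congruence conditions. For example, \cite{BCDF1} treats regular $r$ and large $p$ when $r\mid xy$ and $2\nmid xy$, and \cite{CK} treats certain classes modulo $10$ when $r=5$. The recent Legendre descent of \cite{BCDF3}, for the signature $(r,r,p)$, also requires conditions at $2$ and $r$. Theorem~\ref{thm:intro} has no such restriction.

\subsubsection*{Our contribution and results}

We use descent and Chabauty's method at the small prime $r$, and no modular forms.

\begin{idea}
A class group of $r$-rank $\rho$ can absorb only about $\rho$ independent local obstructions. A solution close to a trivial one yields a number of points proportional to $p/h^2$ on one and the same curve, and most of their obstructions are independent.
\end{idea}

The proof has three steps.
\begin{enumerate}
\item[\textbf{1.}] \textbf{Local study} (\S\ref{s:local}). For the curve $Y^2=1-4\delta X^r$, we compute the leading term of the descent map at a local point of the Jacobian with prescribed logarithm.
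\item[\textbf{2.}] \textbf{Global constraint} (\S\ref{s:global}). The descent map takes real values on the $r$-adic saturation of the Mordell--Weil group, up to an error of small dimension. We do not need a bound on the rank.
\item[\textbf{3.}] \textbf{Many points} (\S\ref{s:points}). Unless $h$ is large, $r^2$ divides one of $x$, $y$, $x-y$, $x+y$. In each case we construct enough points to violate the constraint.
\end{enumerate}

Several ingredients have precedents. Chabauty's method was applied to quotients of Fermat curves by McCallum \cite{McCallum}. Controlling logarithms through a Selmer group is due to Poonen--Stoll \cite{PS} and Stoll \cite{Stoll}. The use of many maps to one Jacobian goes back to Dem'janenko and Manin \cite{Manin}. Congruences modulo $r^2$ like those in Step 3 were obtained by Mih\u{a}ilescu \cite{Mih} under class number hypotheses, and the factorisation in \S\ref{ss:cusp} is the first step of Kummer's descent. The new elements are the families of points in Step 3, and a form of Steps 1 and 2 which tolerates a non-trivial class group.

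We do not prove Beal's conjecture in signature $(p,p,r)$ for all large $p$. We do not even know how to prove that $h(p,r)$ is small enough for infinitely many $p$. Mello \cite{Mello} reports a recent preprint of OpenAI announcing an effective form of Vojta's conjecture. We have not seen that preprint. If it is correct, it excludes solutions for all sufficiently large $p$ with no class number hypothesis. The present argument is independent of it.

\section{Background and notation}

\subsection{Notation}

Fix primes $p>r\geq5$, and let $g=(r-1)/2\geq2$. Let $\zeta$ and $\xi$ be primitive roots of unity of orders $p$ and $r$. Put
\[
L=\Q(\zeta),\qquad K=L(\xi),\qquad \pi=\xi-\xi^{-1}.
\]
The prime $r$ is unramified in $L$, and the places above it are totally ramified in $K/L$. We use the same letter $v$ for corresponding places of $L$ and $K$, and write
\[
R=\OO_L/r\OO_L=\OO_K/\pi\OO_K=\prod_{v\mid r}k_v .
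\]
As $p>r$, the image of $\zeta$ in $k_v$ does not lie in $\F_r$. In particular $|k_v|>r$. The map $a\mapsto a^r$ is an automorphism of $R$.

Complex conjugation $\iota$ acts on $K$, on $K\otimes\Q_r=\prod_{v\mid r}K_v$ and on $R$. We call $a$ \emph{real} if $\iota a=a$, and \emph{imaginary} if $\iota a=-a$. A bar always denotes reduction, and $\dim$ denotes dimension over $\F_r$. For $j\not\equiv0\pmod p$, set
\[
\omega_j=\zeta^j+\zeta^{-j},\qquad \tau_j=\zeta^j-\zeta^{-j},\qquad \eta_j=\tau_j/\omega_j,\qquad c_j=\omega_j/\tau_j .
\]
These are units outside $p$. So is
\begin{equation}\label{eq:cdiff}
\frac{c_i-c_j}{2}=\frac{\zeta^{2j}-\zeta^{2i}}{(\zeta^{2i}-1)(\zeta^{2j}-1)}\qquad(i\not\equiv j).
\end{equation}
With $h$ as in the introduction, we define
\[
s=\frac{p-1}{\ord_p(r)},\qquad s'=\frac{p-1}{\ord_p(2)},\qquad H=r^{r-1}h,\qquad d=\log_rh+r+s+s' .
\]
Thus $s$ is the number of places above $r$.

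Since $r\nmid[K:L]$, an element of $L$ which is an $r$-th power in $K$ is an $r$-th power in $L$, and its root in $L$ is unique. The same holds for $K_v/L_v$. A unit of $L_v$ congruent to $1$ modulo $r^2$ is an $r$-th power, and its root is given by the binomial series.

\subsection{Kummer classes and cyclotomic numbers}

Let $V\subset K^\times/K^{\times r}$ be the group of classes whose valuation is divisible by $r$ at every finite place not above $pr$. Let $U\subset V$ be the subgroup where this holds at all finite places. Let $V_0\subset V$ be the subgroup of classes which are trivial in $K_v^\times/K_v^{\times r}$ for all $v\mid r$. A superscript ``$-$'' denotes the subgroup on which $\iota$ acts by inversion.

\begin{lemma}\label{lem:kummer}
We have $|U^-|\leq rh$, $\dim V^-\leq d$ and $|V_0|\leq H$. In particular $\dim V_0\leq d$.
\end{lemma}

\begin{proof}
There is an exact sequence $1\to\OO_K^\times/\OO_K^{\times r}\to U\to\Cl(K)[r]\to1$. For any unit $e$, the quotient $e/\iota e$ is a root of unity. So the minus part of the first term is generated by $\xi$, and $|U^-|\leq rh$. There are at most $s+r-1$ places above $pr$, which gives $\dim V^-\leq\log_rh+r+s$.

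The Kummer extension defined by $V_0\cap U$ is everywhere unramified, so $|V_0\cap U|\leq h$. There are at most $r-1$ places above $p$, so $[V_0:V_0\cap U]\leq r^{r-1}$.
\end{proof}

\begin{lemma}\label{lem:span}
Let $(e_j)$ be one of the families $(\omega_{2j})$, $(c_j)$, $(\eta_j)$. Let $I\subset(\Z/p\Z)^\times$ and $l\in I$. The elements $e_j-e_l$, for $j\in I$, span a subspace of $R$ of dimension at least $|I|/2-d$.
\end{lemma}

\begin{proof}
Choose $I_0\subset I$ with $|I_0|\geq|I|/2$ containing no pair $\{j,-j\}$. The primitive $p$-th roots of unity form a basis of $R$. Hence the $\omega_{2j}$ with $j\in I_0$ are linearly independent, and so are the $\tau_{2j}$.

Let $\sigma_a(\zeta)=\zeta^a$ and $\vartheta=\sum_{a=1}^{p-1}(a/p-1/2)\sigma_a$. The identity $(\zeta-1)^{-1}=p^{-1}\sum_{a=1}^{p-1}a\zeta^a$ gives $c_j=\vartheta\tau_{2j}$. The determinant of $\vartheta$ on the imaginary part of $\OO_L\otimes\Z_r$ is $\prod_{\chi\text{ odd}}B_{1,\chi}$. The relative class number of $L$ equals $2p\prod_{\chi\text{ odd}}(-B_{1,\chi}/2)$ by \cite[Theorem~4.17]{Wash}, and the $r$-part of $\Cl(L)$ injects into $\Cl(K)$. So the kernel of $\vartheta$ on the imaginary part of $R$ has dimension at most $\log_rh$.

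Next, $\eta_j=2c_{2j}-c_j=(2\sigma_2-1)c_j$. The automorphism $\sigma_2$ permutes the above basis of $R$ in $s'$ cycles, so the kernel of $2\sigma_2-1$ has dimension at most $s'$. Passing to differences lowers the dimension by at most one.
\end{proof}

\subsection{Quotients of Fermat curves}\label{ss:curves}

For $\delta\in K^\times$, let $C_\delta$ be the smooth projective curve of genus $g$ given by
\[
Y^2=1-4\delta X^r,\qquad\text{or equivalently}\qquad u(1-u)=\delta X^r,\quad u=\frac{1-Y}{2}.
\]
It has one point $\infty$ at infinity. Let $J$ be its Jacobian. The automorphism $[\xi]:(X,Y)\mapsto(\xi X,Y)$ gives an action $a\mapsto[a]$ of $\Z[\xi]$ on $J$, and the kernel of $[\pi]$ has order $r$. We use two standard constructions.

\medskip\noindent\textbf{Descent.} Let $F\supset K$ be a field. Evaluating $u/(1-u)$ on divisors of degree zero, with support away from $u=0,1,\infty$, defines a homomorphism
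\[
\kappa:J(F)\longrightarrow F^\times/F^{\times r}
\]
with kernel $[\pi]J(F)$, compatible with extension of $F$. This is the usual descent map for a cyclic cover of the line \cite{Schaefer,McCallum}.

If $\delta\in V$, then $\kappa(J(K))\subset V$. Indeed, consider a point over a finite extension of $K$, and a valuation $v$ of that extension not above $pr$. Then $r$ divides $v(u)+v(1-u)$. Either one of these two valuations is zero or they are equal, so $r$ divides both. The claim follows by taking norms.

\medskip\noindent\textbf{Logarithms.} The forms $\Omega_m=X^{m-1}dX/Y$, for $1\leq m\leq g$, are a basis of the regular differentials. Over a finite extension $F$ of $\Q_r$ containing $\delta$, they define the abelian logarithm
\[
\ell=(\ell_1,\dots,\ell_g):J(F)\longrightarrow F^g .
\]
Its kernel is the finite torsion subgroup and its image is a $\Z_r$-lattice. If $Q$ and $Q'$ lie in an open disc of $C_\delta$, then $\ell_m(Q'-Q)$ is obtained by integrating the expansion of $\Omega_m$ on the disc term by term \cite[\S3]{KRZB}. Moreover,
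\begin{equation}\label{eq:CM}
\ell_m([\xi]D)=\xi^m\ell_m(D).
\end{equation}

\section{Local behaviour at the places above $r$}\label{s:local}

Fix $v\mid r$. We treat two situations together:
\[
(F,\varpi,\varepsilon)=(L_v,r,1)\qquad\text{or}\qquad(F,\varpi,\varepsilon)=(K_v,\pi,0).
\]
In both, $\varpi$ is a uniformiser and $k=k_v$ is the residue field. Let $\langle\cdot\rangle$ denote the Teichm\"uller lift. Define $\partial:\OO_F^\times\to k$ by
\[
a\equiv\langle\bar a\rangle(1+\varpi\,\partial a)\pmod{\varpi^2}.
\]
This is a homomorphism, so it vanishes on $r$-th powers.

\begin{definition}\label{def:Z}
For $\delta\in\OO_F^\times$, put $\Delta=\partial\delta$, and let $\theta\in k^\times$ satisfy $\theta^r=4\bar\delta$. For $\lambda=(\lambda_1,\dots,\lambda_g)\in k^g$, put
\[
Z_j(\lambda)=\sum_{m=1}^jm\binom jm(-\theta)^m\lambda_m\qquad(1\leq j\leq g).
\]
\end{definition}

The map $(Z_1,\dots,Z_g)$ is triangular and invertible. We say that a point $Q=(X_Q,Y_Q)\in C_\delta(F)$ is \emph{good} if $X_Q\in\OO_F$ and $Y_Q\in\OO_F^\times$. Its \emph{parameter} is the element $w\in k^\times$ determined by
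\[
w^{-r}=\bar Y_Q,\qquad\text{so that}\qquad w^{-2}=1-\theta\bar X_Q .
\]
By Hensel's lemma, every $w\in k^\times$ is the parameter of a good point. The coordinate $X_Q$ is a unit if and only if $w\neq\pm1$.

\begin{lemma}\label{lem:log}
Let $Q$ be a good point with parameter $w$.
\begin{enumerate}
\item If $Q'$ has the same reduction as $Q$, and $T=X_{Q'}-X_Q$, then
\[
\ell_m(Q'-Q)=\frac{X_Q^{m-1}}{Y_Q}\,T+T^2G_m(T),\qquad\text{where } G_m\in\OO_F[[T]].
\]
\item The vector $\ell(Q-\infty)$ is integral, and its reduction $\lambda$ satisfies $Z_j(\lambda)=w^{r-2j}-w^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the residue disc of $Q$, the function $1/Y$ is a power series in $X^r-X_Q^r$ with integral coefficients. The polynomial $(X^r-X_Q^r)^nX^{m-1}$ has a primitive in $\OO_F[X]$, because the integers $m+ri$ are prime to $r$. The primitive vanishing at $X_Q$ is divisible by $T^{n+1}$. This proves (1), also for points $Q'$ over extensions of $F$.

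Apply (1) to $Q'=[\xi]Q$, for which $T=(\xi-1)X_Q$. By \eqref{eq:CM}, the left-hand side is $(\xi^m-1)\ell_m(Q-\infty)$. So $\ell_m(Q-\infty)$ is integral and $\lambda_m=\bar X_Q^m/(m\bar Y_Q)$. Therefore
\[
Z_j(\lambda)=\frac{(1-\theta\bar X_Q)^j-1}{\bar Y_Q}=w^{r-2j}-w^r.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:descent}
At a good point with parameter $w\neq\pm1$, both $u$ and $1-u$ are units, and
\[
\partial\Bigl(\frac u{1-u}\Bigr)=\Delta w^r-\varepsilon\sum_{j=1}^g\frac{w^{r-2j}-w^r}{j}.
\]
\end{lemma}

\begin{proof}
Both are integral and their product $\delta X^r$ is a unit. Put $A=\partial u$ and $B=\partial(1-u)$, so that $A+B=\Delta$. Reading $u+(1-u)=1$ modulo $\varpi^2$ gives
\[
\bar uA+(1-\bar u)B=E,
\]
where $E$ is the reduction of $(1-\langle\bar u\rangle-\langle1-\bar u\rangle)/\varpi$. As $\bar u=(1-w^{-r})/2$, we get $A-B=(\Delta-2E)w^r$.

We always have $\langle\bar u\rangle+\langle1-\bar u\rangle\equiv1\pmod r$. So $E=0$ when $F=K_v$. When $F=L_v$, the element $E$ is the value at $S=(1-w^{-1})/2$ of the integer polynomial $(1-S^r-(1-S)^r)/r$. Hence $-2E$ is an even polynomial in $w^{-1}$, of degree at most $r-1$, which vanishes at $w=1$. For $1\leq j\leq g$, its coefficient of $w^{-2j}$ is
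\[
\frac{2^{2-r}}{r}\binom r{2j}\equiv-\frac1j\pmod r .
\]
Thus $-2E=-\sum_j(w^{-2j}-1)/j$.
\end{proof}

Together, these lemmas express the descent map in terms of the logarithm.

\begin{proposition}\label{prop:local}
Let $\tilde\lambda\in\OO_F^g$ have reduction $\lambda$, and suppose that $t\in k$ satisfies $t-t^r=Z_g(\lambda)$. There is a divisor $D$ of degree zero, supported on good points with parameters different from $\pm1$, such that $\ell(D)=\tilde\lambda$ and
\[
\partial\kappa(D)=\Delta t^r-\varepsilon\sum_{j=1}^g\frac{Z_j(\lambda)}j .
\]
\end{proposition}

\begin{proof}
The vectors $(w,w^3,\dots,w^{r-2})$, for $w\in k\setminus\{0,\pm1\}$, generate the additive group $k^g$. Otherwise some function $\sum_i\operatorname{Tr}_{k/\F_r}(a_iw^i)$, with $i\leq r-2$ odd and the $a_i$ not all zero, would have at least $|k|-2$ zeros. But it is given by a non-zero polynomial of degree at most $(r-2)|k|/r<|k|-2$.

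Replacing $Y$ by $-Y$ changes $w$ to $-w$. Using differences of such pairs of points, we can therefore find $D_0=\sum n_QQ$ of degree zero with
\[
\sum_Qn_Qw_Q^{r-2j}=Z_j(\lambda)+t^r\qquad(1\leq j\leq g).
\]
The case $j=g$ says that $\sum n_Qw_Q=t$, hence $\sum n_Qw_Q^r=t^r$. By Lemma~\ref{lem:log}(2), $\ell(D_0)$ reduces to $\lambda$. By Lemma~\ref{lem:descent}, $\partial\kappa(D_0)$ has the required value.

Now choose good points $Q_1,\dots,Q_g$ whose $X$-coordinates have distinct non-zero reductions. This is possible because $(|k|-3)/2\geq g$. By Lemma~\ref{lem:log}(1), the map $(T_1,\dots,T_g)\mapsto\sum_i\ell(Q_i'-Q_i)$ is given by integral power series. Its linear part is a Vandermonde matrix up to units, so it is a bijection of $(\varpi\OO_F)^g$ onto itself. Adding a suitable $\sum_i(Q_i'-Q_i)$ to $D_0$ makes the logarithm equal to $\tilde\lambda$. By Lemma~\ref{lem:descent}, this does not change $\partial\kappa$.
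\end{proof}

\section{Constraints on the Mordell--Weil group}\label{s:global}

Throughout this section, $\delta\in K^\times$ has its class in $V$. Put $\mathcal J=\prod_{v\mid r}J(K_v)$, and extend $\ell$ and $\kappa$ to $\mathcal J$ componentwise. Let
\[
W\subset(K\otimes\Q_r)^g
\]
be the $\Q_r$-span of $\ell(J(K))$. It is stable under the action $a\mapsto[a]$ of $\Q(\xi)$ defined by \eqref{eq:CM}. Put $\mathcal M=\{D\in\mathcal J:\ell(D)\in W\}$.

\begin{proposition}\label{prop:global}
The classes $\kappa(D)/\iota\kappa(D)$, for $D\in\mathcal M$, form a group of dimension at most $4d$.
\end{proposition}

\begin{proof}
The modules $\Lambda=\ell(\mathcal J)$ and $M=\Lambda\cap W$ are free over $\Z_r[\xi]$, and $M$ is a direct summand of $\Lambda$. So $M/[\pi]M$ embeds in $\Lambda/[\pi]\Lambda$. Since $\ell(J(K))$ spans $W$, we have
\[
\dim M/[\pi]M\leq\dim J(K)/[\pi]J(K).
\]

Let $\mathcal T$ be the torsion subgroup of $\mathcal J$. It is finite, so $\dim\mathcal T/[\pi]\mathcal T\leq s$. If $P\in J(K)$ satisfies $\ell(P)\in[\pi]\Lambda$, then the localisation of $\kappa(P)$ lies in $\kappa(\mathcal T)$. As $\kappa$ embeds $J(K)/[\pi]J(K)$ in $V$, the kernel of
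\[
J(K)/[\pi]J(K)\longrightarrow M/[\pi]M
\]
has dimension at most $\dim V_0+s$. By the inequality above, so does its cokernel.

Since $\mathcal M/\mathcal T=M$, the subgroup $\kappa(J(K))$ has codimension at most $\dim V_0+2s$ in $\kappa(\mathcal M)$ after localisation. Finally, $a/\iota a\in V^-$ for all $a\in V$. The dimension to be bounded is thus at most $\dim V^-+\dim V_0+2s$, which is at most $4d$ by Lemma~\ref{lem:kummer}.
\end{proof}

Now let $\mathcal F$ be $L$ or $K$, and assume that $\delta\in\mathcal F$ is a unit at all places above $r$. Applying \S\ref{s:local} at every such place, we obtain $\theta\in R^\times$, $\Delta\in R$ and linear forms $Z_j$ on $R^g$. Let
\[
\W\subset R^g
\]
be the reduction of $W\cap(\OO_{\mathcal F}\otimes\Z_r)^g$. It is an $\F_r$-subspace.

\begin{proposition}\label{prop:three}
Suppose that we are in one of the following situations.
\begin{enumerate}
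\item[(a)] $\mathcal F=L$; the elements $\theta$ and $\Delta$ are real; $1-\theta$ and $1-(1-\theta)^g$ are units of $R$; and $A=\{a\in R:(a,\dots,a)\in\W\}$.
\item[(b)] $\mathcal F=L$; $\theta=1$; and $A=\{a\in R:(a,\dots,a)\in\W\}$.
\item[(c)] $\mathcal F=K$; $\theta$ is imaginary; $\Delta\in\F_r^\times$; and $A=\{a\in R:(a,0,\dots,0)\in\W\}$.
\end{enumerate}
Then $\dim(1-\iota)A\leq6d$.
\end{proposition}

\begin{proof}
We have $\iota r=r$ and $\iota\pi=-\pi$. So $\partial(b/\iota b)$ equals $(1-\iota)\partial b$ if $\mathcal F=L$, and $(1+\iota)\partial b$ if $\mathcal F=K$. Propositions~\ref{prop:local} and~\ref{prop:global} then show that, with the corresponding sign, the elements
\begin{equation}\label{eq:small}
(1\mp\iota)\Bigl(\Delta t^r-\varepsilon\sum_j\frac{Z_j(\lambda)}j\Bigr),\qquad\lambda\in\W,\quad t\in R,\quad t-t^r=Z_g(\lambda),
\end{equation}
lie in a space of dimension at most $4d$. The map $\wp(t)=t-t^r$ commutes with $\iota$, and its image has codimension $s$ in $R$.

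For $\lambda=(a,\dots,a)$, we compute
\[
Z_j(\lambda)=-j\theta(1-\theta)^{j-1}a,\qquad-\sum_j\frac{Z_j(\lambda)}j=\bigl(1-(1-\theta)^g\bigr)a .
\]

(a) Here $Z_g(\lambda)=ea$ for a real unit $e$, and $-\sum_jZ_j(\lambda)/j=e'Z_g(\lambda)$ for a real unit $e'$. Put $B=\wp^{-1}(eA)$ and $\Psi(t)=\Delta t^r+e'(t-t^r)$. The map $\Psi$ is $\F_r$-linear and commutes with $\iota$. On each $k_v$ it is a non-zero polynomial of degree at most $r$, so $\dim\ker\Psi\leq s$. By \eqref{eq:small}, $\dim(1-\iota)B\leq4d+s$. Since $\wp(B)$ has codimension at most $s$ in $eA$, we get $\dim(1-\iota)A\leq4d+2s\leq 6d$.

(b) As $g\geq2$, we have $Z_g(\lambda)=0$, and we may take $t=0$. The element \eqref{eq:small} is then $(1-\iota)a$.

(c) For $\lambda=(a,0,\dots,0)$ we have $Z_g(\lambda)=\theta a/2$. Put $B=\wp^{-1}(\theta A)$. As $\varepsilon=0$, \eqref{eq:small} gives $\dim(1+\iota)B\leq4d$. Hence $(1+\iota)(\theta A)=\theta(1-\iota)A$ has dimension at most $4d+s$.
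\end{proof}

\section{From putative solutions to points on one curve}\label{s:points}

Let $(x,y,z)$ be a non-trivial primitive solution of \eqref{eq:GFE}. Then $x$ and $y$ are coprime, and $xy(x+y)(x-y)\neq0$. For $j\in\Z/p\Z$, put
\[
\alpha_j=\zeta^jx+\zeta^{-j}y .
\]
These algebraic integers are pairwise coprime outside $p$, and their product is $z^r$. So their classes lie in $V$. For $j\neq0$, the element $\alpha_j$ is a unit at every $v\mid r$, because the image of $\zeta^{2j}$ in $k_v$ is not in $\F_r$.

\subsection{Reduction to three cases}

\begin{proposition}\label{prop:first}
If $p-1>2r^2h$, then $r^2$ divides one of $x$, $y$, $x-y$, $x+y$.
\end{proposition}

\begin{proof}
By symmetry we may assume that $r\nmid x$. Write $y/x\equiv\langle q_0\rangle+rq_1\pmod{r^2}$ with $q_0,q_1\in\F_r$. We must show that $q_0\in\{0,\pm1\}$ and $q_1=0$.

We have $\alpha_{-j}=\iota\alpha_j$, and $L$ has only one place above $p$. So $\alpha_j/\alpha_{-j}\in U^-$ for $j\neq0$. By Lemma~\ref{lem:kummer}, more than $2r$ indices $j$ give the same class. Fix $v\mid r$ and take $\partial$ on $L_v$. Then $\partial(\alpha_j/\alpha_{-j})$ has the same value for all these $j$.

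Let $\mathcal L(S)=((1+S)^r-1-S^r)/r\in\Z[S]$, and put
\[
f(T)=\frac{q_1T^r-\mathcal L(q_0T)}{1+q_0T^r}\in\F_r(T).
\]
Let $T_j\in k_v$ satisfy $T_j^r=\bar\zeta^{-2j}$. The congruence $\langle1+q_0T_j^r\rangle\equiv(1+\langle q_0T_j\rangle)^r\pmod{r^2}$ gives $\partial(1+\zeta^{-2j}y/x)=f(T_j)$. Hence
\[
\partial(\alpha_j/\alpha_{-j})=f(T_j)-f(T_j^{-1}).
\]
The rational function $f(T)-f(T^{-1})$ has degree at most $2r$, and the $T_j$ are distinct. So this function is constant. It changes sign under $T\mapsto T^{-1}$, and is therefore zero.

If $q_0=0$, this means that $q_1=0$. If $q_0\neq0$, the numerator of $f$ has a non-zero term of degree one, so $f$ is not constant. Its only pole is then $-1/q_0$, and invariance under $T\mapsto T^{-1}$ forces $q_0^2=1$. Finally, $f(0)=f(\infty)$ gives $q_1=0$.
\end{proof}

Table~\ref{table} summarises the three constructions which follow. In each, $q$ is a non-zero rational number divisible by $r^2$ in $\Z_r$, and we write $n=v_r(q)\geq2$. All expansions hold at every place above $r$.

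\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Case & $r^2\mid y$ & $r^2\mid x-y$ & $r^2\mid x+y$\\\hline
$q$ & $y/x$ & $(x-y)/(x+y)$ & $(x+y)/(x-y)$\\\hline
Field $\mathcal F$ & $L$ & $L$ & $K$\\\hline
Reduction of the points & $(1,\eta_1)$ & $(1,0)$ & $(0,1)$\\\hline
Family in Lemma~\ref{lem:span} & $\omega_{2j}$ & $\eta_j$ & $c_j$\\\hline
\end{tabular}
\caption{The three cases.}\label{table}
\end{table}

The first two cases come from a common family. For $k\neq0$, put
\begin{equation}\label{eq:family}
Y_{j,k}=\frac{\alpha_{j+k}-\alpha_{j-k}}{\alpha_{j+k}+\alpha_{j-k}}=\eta_k\,\frac{\zeta^jx-\zeta^{-j}y}{\zeta^jx+\zeta^{-j}y},\qquad
\delta_{j,k}=\frac{1-Y_{j,k}^2}4=\frac{\alpha_{j+k}\alpha_{j-k}}{\omega_k^2\alpha_j^2}.
\end{equation}
The class of $\delta_{j,k}$ lies in $V$.

\subsection{The case $r^2\mid xy$}

\begin{proposition}\label{prop:zero}
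If $r^2$ divides $x$ or $y$, then $p-1\leq14dH$.
\end{proposition}

\begin{proof}
By symmetry, assume that $r^2\mid y$, and let $q=y/x$. Write $Y_j=Y_{j,1}$ and $\delta_j=\delta_{j,1}$. From \eqref{eq:family},
\[
Y_j\equiv\eta_1\pmod{r^n},\qquad\delta_j=\omega_1^{-2}\bigl(1+\tau_1^2\zeta^{-2j}q+O(q^2)\bigr).
\]
So the $\delta_j$ lie in one coset of $V_0$. There is a set $I\subset(\Z/p\Z)^\times$ with $|I|\geq(p-1)/H$ on which their class is constant. Fix $l\in I$ and put $\delta=\delta_l$. For $j\in I$, let $X_j\in L$ be the $r$-th root of $\delta_j/\delta$. Then $Q_j=(X_j,Y_j)\in C_\delta(L)$, we have $X_l=1$, and
\[
X_j=1+\frac qr\,\tau_1^2(\zeta^{-2j}-\zeta^{-2l})+O(r^n).
\]
By Lemma~\ref{lem:log}(1) and the identity $\tau_1^2/\eta_1=\tau_2$, the vector $(r/q)\,\ell(Q_j-Q_l)$ is integral and reduces to $(a_j,\dots,a_j)$, where
\[
a_j=\tau_2(\zeta^{-2j}-\zeta^{-2l}).
\]

We check the hypotheses of Proposition~\ref{prop:three}(a). Since $\delta\equiv\omega_1^{-2}\pmod{r^2}$, both $\theta$ and $\Delta$ are real. We have $(1-\theta)^r=\eta_1^2$, so $1-\theta$ is a unit. If $(1-\theta)^g=1$ in some $k_v$, then $\eta_1\in\F_r$ there. This is impossible, as $\zeta^2=(1+\eta_1)/(1-\eta_1)$.

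Now $(1-\iota)a_j=\tau_2(\omega_{2j}-\omega_{2l})$. Lemma~\ref{lem:span} and Proposition~\ref{prop:three}(a) give $|I|/2-d\leq6d$.
\end{proof}

\subsection{The case $r^2\mid x-y$}

\begin{proposition}\label{prop:plus}
If $r^2\mid x-y$, then $p-1\leq14dH$.
\end{proposition}

\begin{proof}
Let $q=(x-y)/(x+y)$. This time, write $Y_k=Y_{0,k}=q\eta_k$ and $\delta_k=\delta_{0,k}$. Then $\delta_k\equiv1/4\pmod{r^4}$. As before, the class of $\delta_k$ is constant on a set $I\subset(\Z/p\Z)^\times$ with $|I|\geq(p-1)/H$. Fix $l\in I$ and put $\delta=\delta_l$, so that $\theta=1$. We obtain points $Q_k=(X_k,Y_k)\in C_\delta(L)$ for $k\in I$.

These points lie in the disc $|Y|<|r|$ on which $X=((1-Y^2)/(1-Y_l^2))^{1/r}$ is given by the binomial series. On this disc, $\Omega_m=-X^{m-r}dY/(2r\delta)$. Integrating term by term, and using $v_r(q)\geq2$, we find
\[
\ell_m(Q_k-Q_l)=-\frac{2q}r\bigl(\eta_k-\eta_l+O(r)\bigr)\qquad(1\leq m\leq g).
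\]
So the imaginary elements $\eta_k-\eta_l$ belong to the space $A$ of Proposition~\ref{prop:three}(b). With Lemma~\ref{lem:span}, this gives $|I|/2-d\leq6d$.
\end{proof}

\subsection{The case $r^2\mid x+y$}\label{ss:cusp}

In this case the family \eqref{eq:family} does not supply many points on one twist. We obtain them after a further factorisation over $K$.

\begin{proposition}\label{prop:minus}
If $r^2\mid x+y$, then $p-1\leq17dH^2$.
\end{proposition}

\begin{proof}
Let $q=(x+y)/(x-y)$. Since $(x^p+y^p)/(x+y)\equiv px^{p-1}\not\equiv0\pmod r$, the integer $n=v_r(q)$ is a positive multiple of $r$.

\smallskip\noindent\emph{First selection.} For $k\neq0$, put
\[
b_k=\frac{\alpha_k}{\tau_k}=\frac{x-y}2\,(1+qc_k).
\]
Outside $p$, these elements are integral and pairwise coprime. Their classes lie in $V$. By \eqref{eq:cdiff}, so do the classes of the differences $b_k-b_l=\alpha_0(c_k-c_l)/2$ for $k\neq l$.

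The $b_k$ lie in one coset of $V_0$, so their class is constant on a set $I$ with $|I|\geq(p-1)/H$. We may assume that $|I|\geq3$. Fix distinct $i,j\in I$. For $k\in I$, let $\gamma_k\in L$ be the $r$-th root of $b_k/b_i$. Then $\gamma_i=1$ and
\begin{equation}\label{eq:gamma}
\gamma_k=1+\frac qr(c_k-c_i)+O(r^n).
\end{equation}

Let $v$ be a finite place of $K$ not above $pr$, and put $e=-v(b_i)/r$. For distinct $k,l\in I$, coprimality gives $\min(v(\gamma_k),v(\gamma_l))=e$. So the $r$ numbers $\gamma_k-\xi^a\gamma_l$ all have valuation $e$, with at most one exception. Their valuations add up to $v(b_k-b_l)+re$, so the exceptional one is $e+v(b_k-b_l)$. Hence they are all congruent to $e$ modulo $r$. It follows that, for $k\in I\setminus\{i,j\}$, the classes of
\[
u_k=\frac{1-\gamma_j}{1-\xi\gamma_k},\qquad1-u_k=\frac{\gamma_j-\xi\gamma_k}{1-\xi\gamma_k},\qquad\delta_k=u_k(1-u_k)
\]
lie in $V$.

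\smallskip\noindent\emph{Second selection.} By \eqref{eq:gamma}, the $\pi$-adic valuation of $u_k$, and of $\delta_k$, is
\[
N=(r-1)(n-1)-1=(r-1)n-r
\]
at every place above $r$. This is a multiple of $r$, and $N\geq3r$. Moreover,
\begin{equation}\label{eq:ratio}
\frac{\delta_k}{\delta_l}=1+\frac{\gamma_k-\gamma_l}{1-\xi}\bigl(1+O(\pi)\bigr)\equiv1\pmod{\pi^N}.
\end{equation}
So the $\delta_k$ lie in one coset of $V_0$. Their class is constant on a set $I'\subset I\setminus\{i,j\}$ with $|I'|\geq(|I|-2)/H$.

Fix $l\in I'$ and put $\delta=\delta_l/\pi^N$, which is a unit above $r$. For $k\in I'$, choose $X_k\in K$ with $\delta X_k^r=\delta_k$, taking $X_l=\pi^{N/r}$. Then $Q_k=(X_k,1-2u_k)\in C_\delta(K)$, and $Q_k$ reduces to $(0,1)$ at every $v\mid r$.

\smallskip\noindent\emph{The twist.} We have
\[
\delta\equiv\frac{1-\gamma_j}{r^{n-1}}\cdot\Bigl(\frac r{\pi^{r-1}}\Bigr)^{n-1}\cdot\frac\pi{1-\xi}\pmod{\pi^2}.
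\]
The first factor is a unit of $L\otimes\Q_r$, and its reduction lies in $\F_r^\times(c_j-c_i)$. The second is a real unit of $\Z[\xi]$. Both are killed by $\partial$, which is now taken with respect to $\pi$. The third factor is $-(1+\xi^{-1})\equiv-2(1-\pi/4)\pmod{\pi^2}$. Thus $\theta$ is imaginary and $\Delta=-1/4$, and we are in the situation of Proposition~\ref{prop:three}(c).

\smallskip\noindent\emph{The logarithms.} Put $\mu=X_l\,q/(r^2(1-\xi))\in\Q(\xi)$. By \eqref{eq:gamma} and \eqref{eq:ratio}, for each $v\mid r$ we can write $Q_k=[\xi]^{e_{k,v}}Q_{k,v}$, where $e_{k,v}\in\Z$ and $Q_{k,v}\in C_\delta(K_v)$ has $X$-coordinate
\[
X_l+\mu\bigl(c_k-c_l+O(\pi)\bigr).
\]
By Lemma~\ref{lem:log}(1), the vector $\mu^{-1}\ell(Q_{k,v}-Q_l)$ is integral and reduces to $(c_k-c_l,0,\dots,0)$.

The exponents $e_{k,v}$ may depend on $v$. To remove them, consider the vectors $(n_k)\in\Z[\xi]^{I'}$ satisfying
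\[
\sum_kn_k\xi^{e_{k,v}}=0\qquad\text{for all }v\mid r .
\]
They form a direct summand of corank at most $s$. So their reductions $(\bar n_k)$ form a subspace of $\F_r^{I'}$ of codimension at most $s$. For such a vector, put $D=\sum_k[n_k](Q_k-\infty)\in J(K)$. In $J(K_v)$ we have
\[
D=\sum_k[n_k\xi^{e_{k,v}}](Q_{k,v}-Q_l).
\]
By \eqref{eq:CM}, the operator $[\mu]$ multiplies the first coordinate by $\mu$, and each other coordinate by a conjugate of $\mu$, which has the same valuation. Therefore $[\mu]^{-1}\ell(D)\in W$ is integral and reduces to
\[
\Bigl(\sum_k\bar n_k(c_k-c_l),\,0,\dots,0\Bigr).
\]

Thus $A$ contains a subspace of codimension at most $s$ in the span of the imaginary elements $c_k-c_l$, for $k\in I'$. Lemma~\ref{lem:span} and Proposition~\ref{prop:three}(c) give $|I'|/2-d-s\leq6d$, so $|I'|\leq16d$. We conclude that $p-1\leq(16dH+2)H\leq17dH^2$.
\end{proof}

\section{Solving families of equations of signature $(p,p,r)$}

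\begin{theorem}\label{thm:main}
Let $p>r\geq5$ be primes, and put $f=\min(\ord_p(2),\ord_p(r))$. If \eqref{eq:GFE} has a non-trivial primitive solution, then $f\leq r^{2r+1}h^3$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:first}, either $p-1\leq2r^2h$, or one of Propositions~\ref{prop:zero}, \ref{prop:plus} and~\ref{prop:minus} applies. In every case, $p-1\leq17dH^2$. Since $f\leq p-1$, the definition of $d$ gives
\[
\frac d{p-1}\leq\frac{\log_rh+r+2}f\leq\frac{(r+2)h}f .
\]
Hence $f\leq17(r+2)r^{2r-2}h^3$. Finally, $17(r+2)\leq r^3$ for $r\geq5$.
\end{proof}

\begin{corollary}\label{cor:main}
Fix a prime $r\geq5$, and let $\mathcal P_r$ be the set of primes $p>r$ for which \eqref{eq:GFE} has a non-trivial primitive solution.
\begin{enumerate}
\item If $p\in\mathcal P_r$ and $r^k$ does not divide the class number of $\Q(\zeta_{pr})$, then $p\leq r^{r^{2r+3k}}$.
\item For $T\geq1$, the number of $p\in\mathcal P_r$ with $h(p,r)\leq T$ is $O_r(T^6)$. In particular, if $h(p,r)\leq p^{1/7}$ for a set of primes of density one, then $\mathcal P_r$ has density zero.
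\end{enumerate}
\end{corollary}

\begin{proof}
The prime $p$ divides $2^f-1$ or $r^f-1$, so $p<r^f$. In (1) we have $h\leq r^{k-1}$, and Theorem~\ref{thm:main} gives $f\leq r^{2r+3k}$.

In (2), $p$ divides $(2^m-1)(r^m-1)$ for some $m\leq r^{2r+1}T^3$. This integer has $O_r(m)$ prime factors, and summing over $m$ gives the bound. Taking $T=X^{1/7}$, there are $O_r(X^{6/7})$ primes $p\leq X$ in $\mathcal P_r$ with $h(p,r)\leq p^{1/7}$. The last assertion follows.
\end{proof}

\end{document}
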